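# Exact relaxation exponent of a qubit coupled to a low-frequency Ohmic bath directly and via a harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dynamics of a qubit in the spin-boson (SB) and spin–intermediate harmonic oscillator–bath (SIB) models as the bath cutoff $\omega_c$ tends to zero. The bias is arbitrary, and the coupling, tunneling and temperature have any fixed positive values. We prove that, up to an error that vanishes uniformly in time, the populations relax to their Gibbs values with a single time constant $\tau_1=\exp[(\Phi+o(1))/\omega_c]$. An exact variational formula gives $\Phi$. The decoherence is obtained in closed form. The two models have the same exponent exactly when the coupling product $\lambda\kappa$ equals one. Otherwise their decoherence times remain comparable, while their relaxation times differ exponentially.

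## I. Introduction

A qubit in contact with a thermal environment loses its phase and exchanges energy. In the SB model it couples directly to a bath of oscillators [1]. In the SIB model the coupling passes through an intermediate harmonic oscillator (IHO) [2]. Both models are used for solid-state qubits and for electron transfer. Liang [3] compared them by numerical path integration. For a bath whose frequencies lie well below the qubit splitting, and for $\lambda\kappa=1$, he found almost identical decoherence and relaxation.

Relaxation in such a bath requires the exchange of many quanta, so it is too slow for a short-time calculation. It also lies outside the usual rigorous rate theories. Resonance theory gives rates at weak coupling when the golden-rule rate is nonzero [4], and at arbitrary coupling when the tunneling is small [5]. Here the golden-rule rate vanishes and the tunneling is large. Prethermalization theorems for bounded interactions [6] and Planckian bounds at strong coupling [7] give only lower bounds on thermalization times.

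Approximate rates are known from multiphonon theory. They include the energy gap law [8] and quasiclassical rates based on the most favorable thermal fluctuation [9,10]. The idea of optimizing over fluctuations comes from that literature. For a prescribed classical drive, the transition probability is given by Dykhne's formula, proved by Joye, Kunz and Pfister [11], whose metric in the complex time plane we use. The Gaussian and determinant laws of dephasing are known for longitudinal noise [12].

In this paper we start from the quantum Hamiltonian and prove matching upper and lower bounds on $\ln\tau_1$, together with the relaxation law for all times. To our knowledge neither has been proved in this regime. We construct a map that propagates the qubit together with its bath memory, show that the map has one slowly decaying mode, and estimate its eigenvalue in complex time.

## II. Models and dynamics

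Set $\hbar=k_B=1$ and $\eta=\omega_c$. After a normal-mode transformation [2], both models have the form

$$H=H_0+\tfrac12\sigma_zX+H_B,\qquad H_0=\tfrac12(\epsilon\sigma_z+\Delta\sigma_x),\qquad \Delta>0. \tag{1}$$

The initial state is $\rho(0)\otimes\rho_B$, with the harmonic bath at temperature $T>0$. The bath enters only through

$$\langle X(t)X(0)\rangle=\frac4\pi\int_0^\infty J(\omega)\Big[\coth\frac{\omega}{2T}\cos\omega t-i\sin\omega t\Big]d\omega. \tag{2}$$

A low-frequency bath has modes only below $\eta$. Write $J(\omega)=\frac\pi2\omega\,j_\eta(\omega/\eta)$. Let $\vartheta$ be an even cutoff function, positive on $(-1,1)$ and zero elsewhere, with a smooth square root. An example is $\vartheta(u)=e^{-u^2/(1-u^2)}$ for $|u|<1$. The two models have

$$j_\eta^{SB}=\xi\vartheta,\qquad
j_\eta^{SIB}=\frac{\lambda^2\kappa^2\xi\,\Omega_0^4\,\vartheta}{(\eta^2u^2-\Omega_0^2)^2+4\Gamma^2\eta^2u^2\vartheta^2}. \tag{3}$$

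Here $\xi$ is the Kondo parameter, $\lambda$ and $\kappa$ are the qubit–IHO and IHO–bath couplings, and $\Omega_0$ and $\Gamma$ are the frequency and damping of the IHO. All are positive. These are the densities of Ref. [3], with $\vartheta$ replacing the exponential cutoff. As there, the low-frequency SIB model means Eq. (1) with the effective density restricted to the band.

We use only the following properties: $j_\eta$ is even and supported in $[-1,1]$, and $\sqrt{j_\eta}$ converges with all derivatives to $\sqrt j$, where $j>0$ on $(-1,1)$. Put

$$S=2Tj,\qquad K(s)=\int S(u)e^{-ius}du.$$

Limits refer to $\eta\to0$ unless stated otherwise. The letters $c,C$ denote positive constants independent of $\eta$.

**Splitting the bath.** Use the slow time $s=\eta t$, and define

$$m_1^2=j_\eta\Big[\eta u\coth\frac{\eta u}{2T}-2\eta\Big],\qquad m_2^2=j_\eta(2+u),\qquad g_k(s)=\int m_k(u)e^{ius}\frac{du}{\sqrt{2\pi}}.$$

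For small $\eta$, the $g_k$ are entire and obey uniform Schwartz bounds on horizontal strips. Also $m_1\to\sqrt S$.

Let $W$ be a Wiener process, and let $\phi(f)=a(f)+a^\dagger(f)$ be a Bose field over $L^2(\mathbb R)$ in its vacuum. Set

$$x(s)=\sqrt\eta\int g_1(s-r)\,dW(r),\qquad Q(s)=\eta\,\phi(g_2(s-\cdot)).$$

The Gaussian field $x+Q$ has the two-point function (2). By Wick's theorem in the convergent Dyson series, the exact reduced dynamics is obtained by solving

$$i\eta\,\partial_s\psi=\tfrac12[\Delta\sigma_x+(\epsilon+x+Q)\sigma_z]\psi, \tag{4}$$

averaging over $W$, and tracing out the field. Mixed states are purified. We call $r$ the *position*. Positions are *fresh* if the field there is in the vacuum and the increments of $W$ there are independent Wiener increments.

**A model with finite memory.** Call a quantity *negligible* if it is $O(e^{-M/\eta})$ for every $M$. Choose a real kernel $k$ whose Fourier transform is smooth, compactly supported and equal to one on $[-1,1]$. Then $k*Q=Q$.

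For $\ell=e^{c/\eta}$, the tails of $g_1,g_2,k$ beyond $\ell/4$ are negligible, on every fixed strip and with every polynomial weight. By a diagonal argument we can keep this property while choosing

$$\eta\ln\ell\to0,\qquad \ell\ge e^{1/\sqrt\eta}.$$

Cut off the three kernels smoothly between $|s|=\ell/2$ and $|s|=\ell$, obtaining $x_\ell,Q_\ell,k_\ell$. Let $\chi(q)=\eta^{1/3}\chi_0(\eta^{-1/3}q)$, where $\chi_0$ is real, smooth, compactly supported and equal to the identity on $[-1,1]$. The *modified model* is Eq. (4) with $x$ replaced by $x_\ell$ and $Q$ by

$$\tilde Q=k_\ell*\chi(Q_\ell),\qquad \|\tilde Q\|+\|\partial_s\tilde Q\|\le C\eta^{1/3}.$$

**Lemma 1.** Let $\psi(s)$ evolve in either model from a state that is the vacuum on the support of $f$. Uniformly in $s$ and $W$,

$$\|\phi(f)^n\psi(s)\|\le C(\|f\|_1+\|f\|_2)^n,\qquad n=1,2.$$

In the exact model, also $\|e^{\phi(f)}\psi(s)\|\le\exp(\|f\|_2^2+C\|f\|_1)$.

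*Proof.* Conjugation by $e^{i\theta\phi(f)}$ shifts $Q(s)$, or $Q_\ell(s)$, by a scalar $\theta\eta q(s)$ with $\|q\|_1+\|q\|_\infty\le C\|f\|_1$. By Duhamel's formula, the first two $\theta$-derivatives of the propagator are bounded by $C\|f\|_1$ and $C\|f\|_1^2$. Up to phases, these are its single and double commutators with $\phi(f)$. Moving $\phi(f)^n$ onto the vacuum gives the first claim.

In the exact model we may take $\theta=-i$. The conjugated propagator then has norm at most $e^{\|q\|_1/2}$, which gives the second claim. ∎

The proof works with any bounded qubit matrix in place of $\sigma_z$.

In the exact state, $Q_\ell/\eta$ therefore has uniform Gaussian tails, and

$$\|(\chi(Q_\ell)-Q_\ell)\psi(s)\|\le C\exp(-c\eta^{-4/3}).$$

The kernel tails are also negligible. Duhamel's formula gives two consequences, with errors measured in root mean square over $W$.

* **(A)** Started from the exact state at any time, the modified model makes a negligible error over any interval of length at most $e^{C/\eta}$.
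* **(B)** At every time $s$, the exact state is negligibly close to one in which all positions beyond $s+2\ell$ are fresh. Indeed, earlier fields reach those positions only through tails with negligible time integral.

We now work in the modified model, with propagator $U$. Its *memory* at time $s$ consists of the qubit, together with the field and the increments of $W$ on $[s-2\ell,s+2\ell]$. A memory state is an integrable function of those increments with values in the positive trace-class operators. We use the integrated trace norm and write $\rho(A)$ for expectations. A state is *regular* if the increments have the Wiener distribution.

Let $L=10\ell$. Adjoin fresh positions, evolve for time $L$, discard the old positions and translate back. This defines a trace-preserving completely positive map $\mathcal T$ whose outputs are regular. Its iterates give the modified dynamics exactly.

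## III. Decoherence and relaxation

Let $E=\sqrt{\epsilon^2+\Delta^2}$, and let $P_\pm$ project on the levels $\pm E/2$ of $H_0$. Matrix elements refer to this basis.

Consider the entire functions $h(z)=\int_{-1}^1\hat h(u)e^{-iuz}du$ that are real on the real axis and have finite action

$$I(h)=\frac12\int_{-1}^1\frac{|\hat h(u)|^2}{S(u)}du.$$

Put $G_h=\Delta^2+(\epsilon+h)^2$. Let $d(h)$ be the distance from the real axis to the zeros of $G_h$ in the metric $|G_h|^{1/2}|dz|$. Define

$$\boxed{\ \Phi=\inf_h\,[\,I(h)+2d(h)\,].\ } \tag{5}$$

The first term is the cost of a thermal fluctuation. The second is the Dykhne exponent of a transition during that fluctuation.

**Theorem.** There is a time $\tau_1=\tau_1(\eta)$ with

$$\lim_{\eta\to0}\eta\ln\tau_1=\Phi\in(0,\infty) \tag{6}$$

such that the exact reduced state satisfies, uniformly in $t\ge0$ and $\rho(0)$,

$$\rho_{++}(t)=p_T+[\rho_{++}(0)-p_T]e^{-t/\tau_1}+o(1),\qquad p_T=\frac1{1+e^{E/T}}, \tag{7}$$

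$$\rho_{+-}(t)=\rho_{+-}(0)e^{-iEt}F(t)+o(1). \tag{8}$$

Here

$$F(t)=\begin{cases}\exp[-\epsilon^2K(0)\eta t^2/(2E^2)],&\epsilon\ne0,\\ \det(1+iK_{\eta t}/\Delta)^{-1/2},&\epsilon=0,\end{cases}$$

and $K_s$ is the operator on $L^2(0,s)$ with kernel $K(r-r')$.

A suitable real combination of $K$ and $K'$ satisfies $\epsilon+h(i)=i\Delta$, so $\Phi<\infty$. By Cauchy–Schwarz,

$$|h(z)|\le\sqrt{2I(h)K(0)}\;e^{|\operatorname{Im}z|}. \tag{9}$$

Thus $d(h)\to\infty$ as $I(h)\to0$. It follows that $\Phi>0$, and that there is $I_0>0$ such that $I(h)\ge I_0$ whenever $I(h)+2d(h)\le\Phi+1$. We prove the rest in four steps.

### Paths in complex time

The *trajectory* from a real point $s$ is the solution of

$$dz/dv=i/\sqrt{G_h(z)},\qquad z(0)=s,\qquad \sqrt{G_h(s)}>0.$$

It is a vertical line in the coordinate $w=\int\sqrt{G_h}\,dz$, and $v$ is its metric length.

For $0<\delta<\Delta$, let $v_h(s)$ be the first length at which $|G_h|=\delta^2$, capped at $\Phi$. Up to this length the trajectory stays within Euclidean distance $\Phi/\delta$ of $s$. The function $h\mapsto v_h(s)$ is lower semicontinuous under locally uniform convergence. Set

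$$\Phi_\delta=\inf_h[I(h)+2v_h(0)]\le2\Phi.$$

**Lemma 2.** (a) $\liminf_{\delta\to0}\Phi_\delta\ge\Phi$.

(b) For each $\alpha>0$ there is an $h$ with $I(h)+2d(h)<\Phi+\alpha$ and the following properties. The trajectory from $0$ ends at a simple zero after length $d(h)$. Every other trajectory continues beyond that length.

*Proof.* We use repeatedly that $h\to0$ at both ends of every horizontal strip. In particular, a path of finite metric length that tends to infinity has $|\operatorname{Im}z|\to\infty$.

(a) Take approximate minimizers along a sequence $\delta\to0$ that realizes the lower limit. A subsequence converges weakly, hence locally uniformly, to some $h$, and its stopping lengths converge to some $v_0$. Since $I$ is weakly lower semicontinuous, it suffices to show that $I(h)+2v_0\ge\Phi$.

We may assume $v_0<\Phi$. By continuous dependence, the trajectory of $h$ from $0$ ends at a length $v_1\le v_0$. It tends either to a zero or to infinity. In the first case we are done.

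In the second case, take a tail of length less than $\alpha$ that lies in $|\operatorname{Im}z|\ge1$. It contains points $z_1$ arbitrarily far out with $|G_h(z_1)|\le1$. Choose an even function $m$ with $m(0)=1$ and a smooth nonnegative Fourier transform supported in $[-\frac14,\frac14]$. Then $m(iy)\ge1$. Put

$$h_1(z)=a\,m(z-\operatorname{Re}z_1)\cos(z/2+\theta),\qquad I(h_1)\le Ca^2.$$

At a fixed point of the tail, varying $\theta$ makes $h_1$ trace a centered ellipse with axis ratio less than 3.

Take the least $a$ for which $G_{h+h_1}$ vanishes, for some $\theta$, on the part of the tail up to $z_1$. Evaluation at $z_1$ gives $a\le1/|\sinh(\operatorname{Im}z_1/2)|\to0$. By minimality, $|h_1|\le3|\epsilon+h\pm i\Delta|$ on that part, for both signs. Hence $|G_{h+h_1}|\le16|G_h|$ there, and

$$d(h+h_1)\le v_1+4\alpha+o(1)\qquad(z_1\to\infty).$$

Letting $z_1\to\infty$ and then $\alpha\to0$ gives $\Phi\le I(h)+2v_1$.

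(b) Zeros persist under small perturbations, so $d$ is upper semicontinuous. We may therefore take $\hat h$ to be a nonzero step function with compact support in $(-1,1)$. Multiplying by a constant near one, outside a countable set, makes all zeros of $G_h$ simple.

The metric is complete for every nonzero $h$ in this step class. Indeed, $zh(z)$ is a finite sum of exponentials, with highest frequency $u_*>0$. In a sufficiently high half-plane,

$$|h'/h+iu_*|\le u_*/2,$$

so $\zeta=\ln h$ is a bi-Lipschitz coordinate there. The metric $|\Delta^2+(\epsilon+e^\zeta)^2|^{1/2}|d\zeta|$ is complete, since its density is bounded below outside small disjoint discs around its periodic zeros. Thus no path of finite length tends to infinity.

It follows that $d=d(h)$ is attained, at finitely many zeros. A shortest path is straight in $w$ and perpendicular to the real axis. Up to reflection, the shortest paths are therefore finitely many trajectories $\gamma_1,\dots,\gamma_n$. All other trajectories continue beyond $d$.

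The arcs $\gamma_i\cup\bar\gamma_i$ are disjoint. Distinct trajectories cannot cross. They also cannot join the same two zeros, because geodesics of a holomorphic quadratic differential in a simply connected domain are determined by their endpoints [13].

Now replace $h$ by $h+\theta h_1$, with $h_1$ in the step class. For small $\theta$, the only trajectories that end near length $d$ are one near each $\gamma_i$. Their lengths $d_i=\operatorname{Im}\int\sqrt G\,dz$ satisfy

$$d_i'(0)=\int_{\gamma_i}\operatorname{Re}\frac{h_1(\epsilon+h)}{G_h}\,dv.$$

The integral converges absolutely because $|G_h|\asymp(d-v)^{2/3}$ at the endpoint.

The step class approximates all real polynomials locally uniformly. By Mergelyan's theorem, we can take $h_1$ uniformly close to $-G_h\overline{(\epsilon+h)}$ on the first arc and to zero on the others. Then $d_1'(0)<d_i'(0)$ for $i>1$. A small $\theta>0$, followed by a translation, proves (b). ∎

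### Transition amplitudes

Near a real point $s$, extend the fields to entire functions by

$$\sqrt\eta\int_{|r-s|\le\ell}g_1(z-r)\,dW(r),\qquad \int_{|r-s|\le\ell}k(z-r)\chi(Q_\ell(r))\,dr.$$

Both belong to the memory at $s$. The second has norm $O(\eta^{1/3})$ on discs of fixed radius about $s$.

Outside an event of negligible probability, extensions with nearby centers differ negligibly from each other and, on the real axis, from the modified fields. The first also differs negligibly from $x$. When $x$ is bounded, propagation along a bounded path amplifies errors by at most $e^{C/\eta}$, so these differences stay negligible. We suppress them and write $x$, $\tilde Q$ and $G=G_x$. Propagation in complex time is independent of the path.

Let $e_\pm(z)$ be unit eigenvectors of $\Delta\sigma_x+(\epsilon+x(z))\sigma_z$ with eigenvalues $\pm\sqrt G$. Write $\psi=e_-\otimes p+e_+\otimes q$. Call a subspace *flat* if it is the graph $q=Ap$ of an operator with $\|A\|=O(\eta^{1/3})$.

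**Lemma 3.** Consider a path of bounded length on which $x$, $x'$ and $1/G$ are bounded. Suppose that $\operatorname{Im}w$ decreases along it by a total amount $v$, with $|dw|\le C|d\operatorname{Im}w|$. Then a flat subspace $V$ stays flat, and

$$\|U\psi\|=e^{(v+o(1))/2\eta}\|\psi\|\quad(\psi\in V),$$

$$\operatorname{dist}(U\psi,UV)=e^{-(v+o(1))/2\eta}\operatorname{dist}(\psi,V)\quad(\text{all }\psi).$$

*Proof.* Parametrize by the decrease of $\operatorname{Im}w$. Equation (4) becomes

$$\eta p'=(\Lambda+B_{11})p+B_{12}q,\qquad \eta q'=B_{21}p+(-\Lambda+B_{22})q,$$

where $\Lambda$ is a scalar with real part $\frac12$ and $\|B_{ij}\|=O(\eta^{1/3})$. The graph evolves by

$$\eta A'=-2\Lambda A+B_{21}+B_{22}A-AB_{11}-AB_{12}A,$$

which keeps $\|A\|=O(\eta^{1/3})$. On the graph, $\eta p'=(\Lambda+O(\eta^{1/3}))p$. For an arbitrary solution,

$$\eta(q-Ap)'=(-\Lambda+B_{22}-AB_{12})(q-Ap).$$

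Since $\|q-Ap\|$ is comparable to the distance from the graph, both estimates follow. ∎

Take the subspace $q=0$ at length $v_x(s)$ on the trajectory from $s$, and propagate it back to $s$. Call the result $V(s)$, and let $\Pi(s)$ be its orthogonal projection. This is a memory observable. Lemma 3 shows that $\|\Pi(s)-P_-\|\to0$ in probability.

**Lemma 4.** Uniformly for $|s'-s|\le\ell^2$,

$$\mathbb E\|\Pi(s')U(s',s)-U(s',s)\Pi(s)\|^2\le b^2,\qquad b^2=e^{-(\Phi_\delta-o(1))/\eta}. \tag{10}$$

*Proof.* First let $|s'-s|\le\eta$, and suppose that $|x|\le M$ on the disc of radius $\Phi/\delta+2$ about $s$. The two trajectories stay $O(\eta)$ apart up to length $v=\min(v_x(s),v_x(s'))$.

Propagate a unit vector of $V(s)$ up the first trajectory, across to the second, and down to $s'$. The ascent multiplies its norm by $e^{-(v+o(1))/2\eta}$. The crossing has a bounded propagator. The descent multiplies its distance from the transported $V(s')$ by $e^{-(v+o(1))/2\eta}$. Interchanging $s$ and $s'$ and using unitarity gives

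$$\|\Pi(s')U-U\Pi(s)\|\le e^{-(v-o(1))/\eta}. \tag{11}$$

On a fixed disc, $x$ obeys the Gaussian large deviation principle with speed $1/\eta$ and rate $I$ [14]. The $\eta$-dependence of its kernel contributes variance $o(\eta)$ and does not change the rate. Varadhan's upper bound for the lower semicontinuous function $v_x(s)$ gives

$$\mathbb E\,e^{-2v_x(s)/\eta}\le e^{-(\Phi_\delta-o(1))/\eta}.$$

For large $M$, the excluded event has probability at most $e^{-2\Phi/\eta}$. This proves (10) for one step. Minkowski's inequality over $e^{o(1)/\eta}$ steps completes the proof. ∎

We take $\delta$ small enough that $\Phi_\delta>0$. Lemma 4 then implies that the populations of any regular state change by $o(1)$ over times up to $\ell^2$.

**Lemma 5.** Take $h$ from Lemma 2(b), with $\alpha<\Phi$, and put $d=d(h)$. Let $\delta$ be sufficiently small. Suppose that $x-h\to0$ uniformly within distance $\Phi/\delta+2$ of $[-L,L]$. Then

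$$\|(1-\Pi(L))U(L,-L)\psi\|\ge e^{-(d+o(1))/\eta}\|\psi\|\qquad(\psi\in V(-L)).$$

*Proof.* We describe the paths for $h$. Those for $x$ differ by $o(1)$. Set $w(0)=0$, so that the distinguished zero $z_*$ has $w=id$.

For small $\beta>0$, the trajectories from the real points $s_\pm$ with $w(s_\pm)=\pm\beta$ pass on opposite sides of $z_*$. By compactness and the decay of $h$, there is $c\in(0,\beta)$ such that all trajectories starting outside $(s_-,s_+)$ reach length $d+2c<\Phi$ with $|G|$ bounded below. Choose $\delta^2$ below this bound. By (11), the total defects on $[-L,s_-]$ and $[s_+,L]$ are at most $e^{-(d+c)/\eta}$. It remains to treat $[s_-,s_+]$.

Let $z_\pm$ be the points at length $d+c$ on the two trajectories. Near $z_*$, the function $w-id$ is the $3/2$ power of a local coordinate. Starting at $z_-$, follow the broken line

$$w-id:\qquad -\beta+ic\ \longrightarrow\ \beta\ \longrightarrow\ -\beta-ic.$$

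It passes around the far side of $z_*$ and arrives at $z_+$ with the sign of $\sqrt G$ reversed. Along it, $\operatorname{Im}w$ decreases by $2c$.

Apply Lemma 3 to a unit vector of $V(s_-)$. Its norm at $z_-$ is $e^{-(d+c+o(1))/2\eta}$. The broken line multiplies this by $e^{(c+o(1))/\eta}$ and preserves flatness. At $z_+$ the two eigenvectors have been exchanged, so the vector's distance from the transported $V(s_+)$ is comparable to its norm. The descent to $s_+$ multiplies that distance by $e^{-(d+c+o(1))/2\eta}$. The product of the three factors is $e^{-(d+o(1))/\eta}$. ∎

### Decoherence and loss of memory

Put $R=\eta^{-1/10}$. Consider an interval $\mathcal I$ of length at most $3R$ whose fields involve only initially fresh positions. We claim that, on the evolving state and in root mean square,

$$U=\sum_\pm e^{\mp i\Theta/2}P_\pm\otimes D_\pm+o(1). \tag{12}$$

Here $D_\pm$ is the time-ordered exponential of $\mp\frac{i\epsilon}{2E\eta}\int_{\mathcal I}Q_\ell\,ds$, which is a displacement operator up to a phase. With $y=x/\sqrt\eta$,

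$$\Theta=\frac{E|\mathcal I|}{\eta}+\frac{\epsilon}{E\sqrt\eta}\int_{\mathcal I}y\,ds+\frac{\Delta^2}{2E^3}\int_{\mathcal I}y^2ds. \tag{13}$$

To prove this, diagonalize the instantaneous Hamiltonian by a qubit rotation that depends on $x_\ell+\tilde Q$. With probability tending to one, this field and its derivative are $O(\eta^{1/3})$ on $\mathcal I$. The rotation angle is an operator Lipschitz function, since its derivative is a Lorentzian and has an integrable Fourier transform. Replacing the rotation by a constant therefore costs $O(R\eta^{1/3})$.

The instantaneous splitting is

$$\sqrt G+(\epsilon/E)\tilde Q+O(\eta^{1/3})\tilde Q.$$

By Lemma 1, $\|\tilde Q\psi\|=O(\eta)$, so dropping the last term costs $O(R\eta^{1/3})$. In the resulting evolution, the same lemma gives $\|(\tilde Q-Q_\ell)\psi\|=O(\eta^{5/3})$. Replacing $\tilde Q$ by $Q_\ell$ thus costs $O(R\eta^{2/3})$. Finally, expanding $\sqrt G$ to second order costs $O(R\sqrt\eta)$. This proves (12).

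Now let $\mathcal I=[-3R,0]$, and condition on the increments of $W$ outside $(-2R,-R)$. Then $\Theta$ is a quadratic polynomial in the remaining white noise. Its quadratic part $A$ has kernel $\Delta^2K(r-r')/(2E^3)+o(1)$, so $\operatorname{tr}A^2\ge cR$. Gaussian integration gives, whatever the linear part,

$$|\mathbb E_{\rm cond}\,e^{-i\Theta}|\le\det(1+4A^2)^{-1/4}\le(1+cR)^{-1/4}\to0. \tag{14}$$

Next, remove the dependence of the fields before time $-3R$ on positions beyond $-2R$. Also remove the dependence of the fields after time $0$ on positions before $-R$. Only kernel tails at distance at least $R/2$ are affected. For $\tilde Q$, first cut the convolution and then cut $Q_\ell$ inside $\chi$. Fields on disjoint regions commute and $\chi$ is Lipschitz, so Lemma 1 applies. The total error is $O(R^{-n}/\eta)$ for every $n$, hence $o(1)$.

All positions beyond $-2R$ are now fresh at time $-3R$. Apply (12), average the middle increments using (14), and discard the positions before $-R$. The remaining state at time $0$ is, up to $o(1)$,

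$$\sum_\pm p_\pm\,P_\pm\otimes|\alpha_\pm\rangle\langle\alpha_\pm|\otimes(\text{Wiener law}). \tag{15}$$

The coherent states $|\alpha_\pm\rangle$ are fixed by $D_\pm$. Only the populations $p_\pm$ depend on the earlier history.

For the product initial state this gives $\rho_{+-}=o(1)$ whenever $s\ge3R$. For $s\le3R$, Eq. (12) gives

$$\rho_{+-}=\rho_{+-}(0)\,\mathbb E e^{-i\Theta}\,\langle D_-^\dagger D_+\rangle+o(1).$$

If $\epsilon=0$, then $D_\pm=1$ and the Gaussian integral is the determinant in the theorem, with the covariance of $y$ in place of $K$. The two determinants converge to each other on bounded intervals of $s$, and both are $O(s^{-1/4})$ for large $s$.

If $\epsilon\ne0$ and $s\le\eta^{1/4}$, the displacement and the quadratic term are $o(1)$. The linear term gives the stated Gaussian. For larger $s$, integrate first over the standard normal variable $Z$ proportional to $\int_0^sy$. Then $\Theta=c_0+c_1Z+c_2Z^2$, with $c_2$ bounded and $|c_1|\ge c\eta^{-1/4}$ with probability tending to one. The integral tends to zero, as does $F$. This proves (8) in the modified model.

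### Relaxation

Complete the two states in (15) with fresh positions to obtain regular memory states $\varrho_\pm$. Define the reset map

$$\mathcal R\rho=\sum_\pm\rho(P_\pm)\varrho_\pm.$$

Apply (15) at the junction of two blocks of length $L$. For any initial memory state, the positions near that junction are initially fresh. Hence

$$\|\mathcal S-\mathcal T\mathcal R\mathcal T\|\to0,\qquad \mathcal S=\mathcal T^2.$$

The map $\mathcal T\mathcal R\mathcal T$ sends $\rho$ to $\sum_\pm(\mathcal T\rho)(P_\pm)\,\mathcal T\varrho_\pm$. By population conservation, the matrix $(\mathcal T^2\varrho_i)(P_j)$ tends to the identity. Thus $\mathcal S$ is within $o(1)$ of a rank-two projection of bounded norm.

Consequently $\mathcal S$ has a two-dimensional spectral subspace near the eigenvalue one, and norm $o(1)$ on the complementary subspace. One eigenvalue is $1$, by trace preservation. The other, $\mu$, belongs to a traceless Hermitian vector $\nu$ of norm one. It is real, at most one, and tends to one. If $\mu=1$, boundedness of the powers of $\mathcal S$ excludes a Jordan block. Therefore, for every state $\rho$ and all $n\ge1$,

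$$\mathcal S^n\rho=\rho_\infty+\mu^n\rho(N)\,\nu+o(1)\,2^{-n}. \tag{16}$$

Here $\rho_\infty$ is an invariant state, and $N$ is a self-adjoint memory observable with $\|N\|\le C$ and $\mathcal S^*N=\mu N$.

To estimate $\mu$, fix $n=\lceil\eta^{-2}\rceil$. Then $2^{-n}$ is negligible and $2L(n+1)\le\ell^2$.

*Upper bound on the rate.* Choose regular states $\rho'$ and $\rho''$ supported in $\Pi$ and $1-\Pi$, respectively. For $m=n$ and $m=n+1$, Lemma 4 gives

$$[\mathcal S^m(\rho'-\rho'')](\Pi)=1-O(b^2).$$

By (16), the left side is $\mu^m$ times a factor independent of $m$, up to a negligible error. Taking the ratio yields

$$1-\mu\le e^{-(\Phi_\delta-o(1))/\eta}. \tag{17}$$

*Lower bound on the rate.* We use a Dirichlet-form identity, as in the theory of metastable Markov chains [15]. Let $\psi$ purify $\rho=\mathcal S^n\rho'$, and put $U=U(2L,0)$. Expanding the square and using $\mathcal S^*N=\mu N$ gives

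$$\mathbb E\|(N(2L)U-UN(0))\psi\|^2=(\mathcal S\rho-\rho)(N^2)+2(1-\mu)\rho(N^2).$$

By (16), the right side is at most $C(1-\mu)$ plus a negligible term. The same bound holds for $N'=\rho_\infty(\Pi)+\mu^n\nu(\Pi)N$, because the constant cancels:

$$\mathbb E\|(N'(2L)U-UN'(0))\psi\|^2\le C(1-\mu)+\text{negligible}. \tag{18}$$

Equation (16) also shows that $N'-\mathcal S^{*n}\Pi$ is negligible. Lemma 4 therefore gives

$$\mathbb E\|N'-\Pi\|^2\le2b^2. \tag{19}$$

Choose $h$ from Lemma 2(b) with $\alpha<\min(1,\Phi,I_0/2)$, and put $d=d(h)$. Then $2d<\Phi-I_0/2$. Take $\delta$ small enough that Lemma 5 applies and $\Phi_\delta>2d$.

Add to $dW(r)$ the drift $\eta^{-1/2}f(r-L)\,dr$ on $|r-L|\le\ell$, where

$$f(r)=\int\frac{\hat h(u)}{\sqrt{S(u)}}e^{-iur}\frac{du}{\sqrt{2\pi}},\qquad \|f\|_2^2=2I(h).$$

This adds $h(\cdot-L)+o(1)$ to $x$, uniformly on strips. It does not change the distribution of the memory increments at times $0$ and $2L$. Under the shifted law, the following three statements hold with probability tending to one.

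1. The hypothesis of Lemma 5 holds, translated to $[0,2L]$. Indeed, the unshifted field has supremum $O(\sqrt{\eta\ln\ell})=o(1)$ on the relevant region.
2. At both endpoints, $\|N'-\Pi\|\le b/\eta$. This follows from (19).
3. $\|\Pi(0)\psi\|\ge\frac12$, since $\rho(\Pi)\to1$.

By the Cameron–Martin formula, their intersection has probability at least $e^{-(I(h)+o(1))/\eta}$ under the original law. On this event,

$$\|(N'(2L)U-UN'(0))\psi\|\ge\|(1-\Pi(2L))U\Pi(0)\psi\|-\frac{2b}{\eta}\ge e^{-(d+o(1))/\eta}.$$

Equation (18) now gives $1-\mu\ge e^{-(\Phi+\alpha+o(1))/\eta}$.

The eigenvalue $\mu$ depends on neither $\alpha$ nor $\delta$. Together with (17) and Lemma 2(a), this proves $\eta\ln(1-\mu)\to-\Phi$. Hence (6) holds for

$$\tau_1=\frac{2L}{\eta|\ln\mu|}.$$

*The relaxation law.* The spectral projection of $\mathcal S$ differs by $o(1)$ from $\mathcal T\mathcal R\mathcal T$, so it preserves the populations of regular states up to $o(1)$. Equation (16), with population conservation between block endpoints, gives (7) with $\rho_\infty(P_+)$ in place of $p_T$.

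By (A), this formula and (8) hold in the exact model for $s\le e^{2\Phi/\eta}$. For larger $s$, use (B) to restart the modified model at $s-e^{2\Phi/\eta}$. By (16) it reaches $\rho_\infty+o(1)$ from any memory state, and by (15) its coherence is $o(1)$. Both formulas therefore hold for all times.

It remains to identify $\rho_\infty(P_+)$. For a bath with finitely many modes, let $\varrho_0$ and $\varrho$ be the uncoupled and coupled Gibbs states, with partition functions $Z_0$ and $Z$. The Golden–Thompson inequality gives

$$\operatorname{tr}\varrho_0(\ln\varrho_0-\ln\varrho)=\ln(Z/Z_0)\le\frac{\langle X^2\rangle}{8T^2}.$$

The state $\varrho$ is stationary. By Pinsker's inequality, a qubit started in its Gibbs state thus moves by at most $\langle X^2\rangle^{1/2}/T=O(\sqrt\eta)$ in trace norm. This bound passes to the continuous bath at each time. Hence $\rho_\infty(P_+)=p_T+o(1)$, and the theorem is proved. ∎

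### Comparison of the two models

For the densities (3), $S=2g\vartheta$, with $g=\xi T$ in the SB model and $g=\lambda^2\kappa^2\xi T$ in the SIB model. The action is proportional to $1/g$, and $d(h)$ does not depend on $g$. For $g'>g$, approximate minimizers at $g$ give

$$\Phi(g')\le\Phi(g)-(1-g/g')I_0<\Phi(g).$$

Therefore

$$\lim_{\omega_c\to0}\omega_c\ln\frac{\tau_1^{SIB}}{\tau_1^{SB}}=\Phi(\lambda^2\kappa^2\xi T)-\Phi(\xi T), \tag{20}$$

and the limit has the sign of $1-\lambda\kappa$.

The traditional multiphonon laws are the two limits of Eq. (5). With $M_2=\int u^2S(u)\,du$,

$$\Phi\sim E\ln(1/g)\quad(g\to0),\qquad \Phi\sim\frac32\Big(\frac{\pi^2\Delta^4}{4M_2}\Big)^{1/3}\quad(g\to\infty). \tag{21}$$

For small $g$, Eq. (9) shows that a path with $I=O(\ln(1/g))$ is $o(1)$ up to height $(\frac12-o(1))\ln(1/g)$. This gives the lower bound. For the upper bound, take $h=a\,m(z)\cos(u_0z+\theta)$, with $u_0<1$ and with $m$ as in Lemma 2 but of bandwidth less than $1-u_0$. Choose $a$ and $\theta$ to place a zero at $iy_0$, where $y_0=\ln(1/g)/(2u_0)$. Then $I=O(1)$ and $|h(iy)|\le Ce^{-u_0(y_0-y)}$ on $[0,y_0]$, so $d\le Ey_0+O(1)$. Let $u_0\to1$.

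For large $g$, put $q=\sqrt{2I(h)M_2}$. We have $|\operatorname{Im}h(s+iy)|\le q\sinh|y|$ and $|G_h|\ge\Delta^2-(\operatorname{Im}h)^2$. Hence

$$d(h)\ge\int_0^\infty(\Delta^2-q^2\sinh^2y)_+^{1/2}dy\sim\frac{\pi\Delta^2}{4q}\qquad(q\to\infty).$$

Conversely, take the real combination of $K$ and $K'$ that places a zero at $i\Delta/q$. It has $I=(1+o(1))q^2/(2M_2)+O(1/g)$ and $d\le(1+o(1))\pi\Delta^2/(4q)$. Minimizing $q^2/(2M_2)+\pi\Delta^2/(2q)$ gives the second limit.

## IV. Conclusions and discussions

We have obtained the reduced dynamics of the SB and SIB models in the low-frequency limit, at any fixed coupling strength. The results are as follows.

(1) The populations relax to their Gibbs values with a single time constant, and $\omega_c\ln\tau_1$ converges to the constant (5). This constant connects the energy gap law [8] with the quasiclassical law $\ln\tau_1\propto T^{-1/3}$ [9].

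(2) Decoherence occurs much earlier. Its time scale is $\omega_c^{-1/2}$ for a biased qubit and $\omega_c^{-1}$ for an unbiased one. The dephasing laws known for longitudinal noise [12] hold for the full model, uniformly in time.

(3) At $\lambda\kappa=1$, the two models have the same limiting decoherence and the same relaxation exponent. This extends the numerical observation of Ref. [3] to the exponentially long times on which the qubit relaxes.

(4) For $\epsilon\ne0$, the ratio of the SIB and SB decoherence times tends to $1/(\lambda\kappa)$. By contrast, any fixed $\lambda\kappa<1$ lengthens the relaxation time by a factor exponential in $1/\omega_c$. Fixed values of $\Omega_0$ and $\Gamma$ affect neither the limiting decoherence nor the exponent.

The theorem also covers a slow IHO that is resonant with the bath. If $\Omega_0/\omega_c\in(0,1)$ and $\Gamma/\omega_c>0$ are held fixed, the density (3) still meets our assumptions. The exponent then depends on both ratios through $S$.

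We have not determined the prefactor of $\tau_1$, so equal exponents do not imply that the ratio of the relaxation times tends to one. The proof also requires a smooth band edge and a temperature that stays fixed as $\omega_c\to0$. Sharp edges, temperatures comparable to $\omega_c$, and medium-frequency baths that reach the qubit splitting are not covered.
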